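\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Stabilization of optical vortices of arbitrary charge by a guided mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a ring vortex of arbitrary charge $m$, coupled incoherently to a
much stronger fundamental mode in a self-focusing saturable medium, and prove
a sharp stability criterion. Let $\gamma_l$ be the propagation constant of the
nodeless mode of charge $l$ in the waveguide induced by the strong component.
Apart from a discrete set of parameters, the composite soliton is linearly
stable if $2\gamma_m>\gamma_1$, and it has an oscillatory instability if
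$2\gamma_m<\gamma_1$. Consequently, outside a countable set of values of the
saturation parameter $\sigma$, such a mode stabilizes vortices of {\em every}
charge if and only if $\sigma\ge 1/2$. For $m=1$ stability holds at every
saturation, with no exceptions. The proofs use no numerical input.
\end{abstract}

\maketitle

\section{Introduction}

Wave fields whose phase winds around a zero of the amplitude occur in
superfluids, atomic condensates and laser beams~\cite{pismen,review}. The
winding number is called the {\em topological charge}. A basic question about
any nonlinear medium is which charges it can carry stably.

A {\em self-focusing medium} traps a singular beam into a bright
ring~\cite{kruglov}, but with a saturable response the ring is broken up by
azimuthal perturbations~\cite{firth}. Stable rings of higher charge have been
found by changing the medium, for example by adding a competing defocusing
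nonlinearity~\cite{pego,review}.

One can instead keep the medium and add a second, mutually incoherent beam.
This produces a {\em vortex-mode vector soliton}~\cite{muss}. Some early
simulations found such solitons unstable~\cite{malm,garcia}. Yang and
Pelinovsky~\cite{yp} then showed that the soliton of charge one is linearly
stable when its vortex component is weak. Their argument combines perturbation
theory with numerical information on the spectrum; in particular, the absence of
further guided modes was checked at one value of the saturation. Salgueiro and
Kivshar~\cite{sk1,sk2} computed the existence domains and observed in
simulations, at $\sigma=0.5$, that a guided mode of large amplitude suppresses
the breakup of a vortex of charge one. We know of no earlier result on the
stabilization of higher charges by this mechanism.

In this paper, we decide the linear stability of a vortex of any charge $m$ in
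the regime where the fundamental mode dominates, for all parameters outside a
discrete set. The answer depends only on the sign of $2\gamma_m-\gamma_1$
(Theorem~\ref{main}). It follows that $\sigma=1/2$ is the exact threshold for
the stabilization of all charges (Corollary~\ref{cor}). In the stable case we
also show that, under the full nonlinear dynamics, a perturbation of size
$\delta$ remains of that order over distances of order $1/\delta$.

The underlying mechanism is known. A mode of negative energy is harmless while
it is isolated, and becomes unstable when it couples to
radiation~\cite{grillakis,tsai,cpv}. For one-dimensional vector solitons this
was worked out in Refs.~\cite{py,yy}. The general theory takes as hypotheses the
position of these modes, the absence of resonances between them, and the
nonvanishing of the coupling (the Fermi golden rule). Our main task is to prove
these properties for all $m$, although the soliton is not known explicitly.
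Analyticity in a parameter, used for a solvable model in Ref.~\cite{kks},
reduces the last two to showing that certain relations are not identities. We
show this by following each relation to a mode cutoff, where it conflicts with
the logarithmic singularity of a two-dimensional waveguide.

Section II introduces the model and the fundamental soliton. Section III
describes the modes of its waveguide. Section IV states and proves the stability
criterion, and Sec.~V summarizes the results and their limits.

\section{Model}

Two incoherent beams in a photorefractive medium obey
\begin{equation}\label{orig}
i\psi_z+\Delta_\perp\psi+\frac{|\psi|^2}{1+\sigma|\psi|^2}\,\psi=0,
\qquad \psi=(u,v),\quad |\psi|^2=|u|^2+|v|^2 .
\end{equation}
This is the case $\eta=\mu=1$ of Ref.~\cite{sk1}, used there to demonstrate the
stabilization. As in that work, the vortex $u$ has propagation constant $1$ and
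the mode $v$ has propagation constant $\beta$. We multiply $\psi$ by
$\sqrt\sigma$, divide $z$ by $\sigma$, and divide the transverse coordinates by
$\sqrt\sigma$. Then
\begin{equation}\label{nls}
i\psi_z+\Delta_\perp\psi+f(|\psi|^2)\psi=0,\qquad f(s)=\frac{s}{1+s},
\end{equation}
and a vortex-mode soliton of charge $m\ge1$ has the form
\begin{equation}\label{ansatz}
u=U(r)e^{im\phi}e^{i\sigma z},\qquad v=V(r)e^{ibz},\qquad b=\sigma\beta,
\end{equation}
with $U,V>0$ for $r>0$. Thus the saturation parameter is now the propagation
constant of the vortex. We write $F(s)=s-\ln(1+s)$,
$\Delta_r=\partial_r^2+r^{-1}\partial_r$ and
$\la g,h\ra=\int_0^\infty\bar g h\,r\,dr$.

For $U=0$, the mode is the fundamental soliton $Q>0$,
\begin{equation}\label{Q}
\Delta_rQ+(n-b)Q=0,\qquad n=f(Q^2),\qquad 0<b<1,
\end{equation}
of power $P=2\pi\la Q,Q\ra$. We put
\[
D=Q^2f'(Q^2)=n(1-n),\qquad H_l=-\Delta_r+\frac{l^2}{r^2}-n,\qquad
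L_l=H_l+b-2D .
\]
Note that
\begin{equation}\label{mono}
\frac{n-b}{D}=\frac{1-b}{1-n}-\frac bn\quad\mbox{is strictly increasing in }n .
\end{equation}

We use two classical results. First~\cite{bgk}, for $0<b<1$ the minimum
\begin{equation}\label{var}
T(b)=\min\Big\{\int_{\mathbb R^2}|\nabla g|^2:\ g\ne0,\
\int_{\mathbb R^2}F(g^2)\ge b\int_{\mathbb R^2}g^2\Big\}
\end{equation}
is attained, with equality in the constraint, by a positive solution of
Eq.~(\ref{Q}). It has $Q'<0$ for $r>0$, and $-Q'/Q\to\sqrt b$ at infinity.

Second~\cite{mcleod}, the equation $\Delta_rQ+G(Q)=0$ has at most one positive
decaying solution under the following conditions: $G\in C^1$, $G(0)=0>G'(0)$,
$G$ has a single positive zero $\alpha$, $G'(\alpha)>0$, and for each
$Q_0>\alpha$ there is $c>0$, continuous in $Q_0$, such that $cQG'-(c+2)G$ is
nonnegative for $Q<Q_0$ and nonpositive for $Q>Q_0$. Here this expression equals
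$2Q[cD-(n-b)]$, so the conditions hold by (\ref{mono}).

The next lemma includes the Vakhitov--Kolokolov condition~\cite{vk}. We give a
proof, by the usual counting of sign changes, because we need it for all $b$.

\begin{lemma}\label{ground}
The operator $L_0$ is invertible and has exactly one negative eigenvalue;
$L_1\ge0$ has the kernel spanned by $Q'$; and $L_l>0$ for $l\ge2$. The soliton
is analytic in $b$, also in spaces with the weight $e^{\theta r}$,
$\theta<\sqrt b$. Moreover, $dP/db>0$.
\end{lemma}

\pf The claims for $l\ge1$ follow from $L_1Q'=0$ and $Q'<0$. We have
\begin{equation}\label{ids}
L_0Q=-2DQ,\qquad L_0(rQ')=2(n-b)Q .
\end{equation}
So $L_0$ has a negative eigenvalue. It has only one, since (\ref{var}) involves
one constraint. A zero mode would change sign exactly once and be orthogonal to
$(n-b-cD)Q$ for every $c$. By (\ref{mono}), $c$ can be chosen so that this
function changes sign only at the same point, a contradiction. In the weighted
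spaces $L_0$ is injective and Fredholm of index zero, so the implicit function
theorem gives analyticity.

Let $\dot Q=\partial_bQ$, so that $L_0\dot Q=-Q$. Let $\zeta$ be the decaying
solution of $L_0\zeta=0$ on $r>0$. It is singular at the origin, and we
normalize it by $\zeta\sim-\ln r$. Then $\la\zeta,L_0g\ra=g(0)$, and (\ref{ids})
gives $\la\zeta,DQ\ra=-Q(0)/2$ and $\la\zeta,(n-b)Q\ra=0$. Hence $\zeta$ has a
zero. It has only one, since the second eigenvalue of $L_0$, if any, is
positive. With $n_0$ the value of $n$ at this zero,
\[
0<\la\zeta,(n-n_0)(1-n)Q\ra=-\tfrac12Q(0)-n_0(1-b)\la\zeta,Q\ra .
\]
Therefore $\dot Q(0)=-\la\zeta,Q\ra>0$.

Each component of $\{\dot Q>0\}$ supports a negative direction of $L_0$, so this
set is a single interval $[0,r_1)$, $r_1\le\infty$. By (\ref{ids}),
$\la DQ,\dot Q\ra=\la(n-b)Q,\dot Q\ra=\la Q,Q\ra/2$. Subtracting and using
$n^2=Q^2D$, we obtain
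$b\la Q,\dot Q\ra=\la Q^2DQ,\dot Q\ra>Q(r_1)^2\la DQ,\dot Q\ra\ge0$. \eop

\section{Soliton guided modes}

We call $\lambda>0$ a {\em level of order} $l$ if $-\lambda$ is an eigenvalue of
$H_l$. The levels are finite in number, locally uniformly in $b$, and we label
them by order and number of nodes. Each level, extended by zero where it does
not exist, is continuous in $b$. Where it is positive it is analytic, and so is
its eigenfunction, with any weight $e^{\theta r}$, $\theta<\sqrt\lambda$. Let
$\gamma_l(b)$ be the largest level of order $l$, so that $\gamma_0=b$, and let
\[
\Omega_l=\{b\in(0,1):\gamma_l(b)>0\}.
\]
Finally, $\chi_l(r;b,\lambda)$ denotes the solution of $(H_l+\lambda)\chi_l=0$
with $\chi_l\sim r^l$ at the origin. It is analytic in $(b,\lambda)$, and it is
$O(e^{\theta r})$, locally uniformly, for any
$\theta>|{\rm Re}\sqrt\lambda|$.

\subsection{Existence domains}

\begin{lemma}\label{domains}
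Let $l\ge1$. Then
(i) $\gamma_l\ge b-2l^2(1-b)$;
(ii) $\inf\Omega_l>0$, and $1-b<3(4l)^{-1/3}$ on $\Omega_l$;
(iii) for $j>l$, the closure of $\Omega_j$ in $(0,1)$ lies in $\Omega_l$.
\end{lemma}

\pf (i) Put $M_j=\la Q,r^{2j}Q\ra$. The trial function $r^lQ$ gives
$b-\gamma_l\le2l^2M_{l-1}/M_l$. The Cauchy--Schwarz inequality, the uncertainty
inequality and Eq.~(\ref{Q}) give
$M_{l-1}/M_l\le M_0/M_1\le\la Q',Q'\ra/M_0<1-b$.

(ii) By Bargmann's bound~\cite{bargmann}, a level of order $l$ requires
$\int_0^\infty n\,r\,dr\ge2l$, and hence $P>4\pi l$. The action of $Q$ equals
$T$, so $dT/db=P$. In (\ref{var}) take $g=a(1+r^2)^{-2}$. Then
$\int g^2=\pi a^2/3$, $\int g^4=\pi a^4/7$ and $\int|\nabla g|^2=4\pi a^2/5$. As
$b\to0$, the constraint is met with $a^2=14b/3+o(b)$. Since $P$ increases,
$P(0+)\le56\pi/15<4\pi$. This proves the first claim.

Next take $g=2(1-b)^{-1}e^{-r^2/2}$, which is admissible because
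$\ln(1+g^2)\le g$. It gives $T(b)\le4\pi(1-b)^{-2}$. With $b'=b+(1-b)/3$ we get
$P(b)\le T(b')/(b'-b)\le27\pi(1-b)^{-3}$, and the second claim follows.

(iii) If $b_*\notin\Omega_l$, then $H_l\ge0$ at $b_*$. For nearby $b$ the
function $n$ changes by less than $1/r^2$, so $H_j\ge0$. \eop

\subsection{Order of the modes}

Monotonicity of an index profile does not determine whether the dipole mode or
the second radial mode is bound more strongly. We settle this for the soliton
waveguide by a Darboux transformation, in the spirit of the level-ordering
theorems of Ref.~\cite{bgm}.

\begin{lemma}\label{order}
For $b\in\Omega_1$, every level other than $\gamma_0$ and $\gamma_1$ is
strictly smaller than $\gamma_1$.
\end{lemma}

\pf Only the levels of order zero need an argument. Write $\gamma=\gamma_1$.

{\em Step 1: shape of the soliton.} Put
\[
p=-Q'/Q,\qquad \eta=p'+p/r=n-b+p^2,\qquad y=p'+p^2-p/r,\qquad Y=\eta+p'-D .
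\]
The function $Q'^2-bQ^2+F(Q^2)$ has the derivative $-2Q'^2/r$. Also
$nQ^2-F(Q^2)=-\ln(1-n)-n>Q^2D/2$. Hence
\begin{equation}\label{eta}
\eta>\frac D2+\frac{2}{Q^2}\int_r^\infty\frac{Q'(s)^2}{s}\,ds .
\end{equation}
Using $n'=-2pD$, we find
\[
y'=2pY-2y/r,\qquad Y'=3pY-y/r-p(2\eta-D+4nD).
\]
Elimination of $Y$ gives
\[
(L_2+4\eta)(Qy)=2Qp^2(2\eta-D+4nD).
\]
By (\ref{eta}), both $\eta$ and the right side are positive. The function $Qy$
is $O(r^2)$ at the origin and decays exponentially. Testing the equation with
its negative part and using $L_2>0$, we obtain $y\ge0$.

Since $[p/(rQ)]'=y/(rQ)$, the function $p/(rQ)$ is nondecreasing. Writing
$Q'^2/s=[p/(sQ)]\,Q^2|Q'|$ in (\ref{eta}), we get $\eta>D/2+2p/(3r)$, that is,
$\eta+2p'>3D/2$. Together with $\eta>D/2$ and $2p'=y+\eta-p^2$, this yields
\begin{equation}\label{three}
Y>0,\qquad Y+p'>0,\qquad 2p'>-p^2 .
\end{equation}

{\em Step 2: a monotone quantity.} On the disc where $n>\gamma$, differentiation
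gives
\[
{\cal K}\equiv-\frac{\Delta_r\ln(n-\gamma)}{2(n-\gamma)}
=\Big(\frac{n}{n-\gamma}\Big)^2
\Big[{\cal K}_0+2\gamma\,\frac{p^2}{Q^2}\,\frac{1-n}{n-\gamma}\Big],
\qquad {\cal K}_0=\frac{\eta+2np^2}{Q^2},
\]
and ${\cal K}_0'=2pQ^{-2}(Y+2np'+2n^2p^2)$. This derivative is positive: for
$n\le1/2$ use the first two inequalities in (\ref{three}), and for $n\ge1/2$ use
the first and the third. The factors $n/(n-\gamma)$, $p/Q$ and
$(1-n)/(n-\gamma)$ also increase with $r$. Thus ${\cal K}$ increases strictly,
and it tends to infinity at the edge of the disc.

{\em Step 3: the transformed potential.} Put $t=\ln r$ and $W=r^2(n-\gamma)$.
The dipole mode $\varphi>0$ satisfies $\varphi_{tt}=(1-W)\varphi$. Define
\[
q=\varphi_t/\varphi,\qquad Z=W+2q^2-2,\qquad X=\varphi^2Z,
\qquad\mbox{so that}\quad X_t=\varphi^2(W_t-2qW).
\]
We claim that $X>0$. Let $t_0$ be the zero of $W$. For $t\ge t_0$ we have
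$W\le0$, $W_t<0$ and $q<0$, so $X$ decreases to zero and is positive.

For $t<t_0$, the function $R=W_t/W-2q$ satisfies
\begin{equation}\label{XR}
X_t=\varphi^2WR,\qquad R_t=\varphi^{-2}X+(1-2{\cal K})W,
\end{equation}
and $X,R\to0$ as $t\to-\infty$. By Step 2, there is $t_1\in[-\infty,t_0)$ such
that $1-2{\cal K}$ is positive for $t<t_1$ and negative for $t>t_1$. On
$(-\infty,t_1]$, Eqs.~(\ref{XR}) form a Volterra equation for $R$ with positive
kernel and positive source. Its Neumann series converges because
$W=O(e^{2t})$. So $R>0$ and $X>0$ there. If $X\le0$ somewhere in $(t_1,t_0)$,
then $X$ has a nonpositive interior minimum. At that point $R=0$ and $R_t\ge0$,
contrary to (\ref{XR}). The claim follows.

{\em Step 4: counting nodes.} Let $\chi=\chi_0(r;b,\gamma)$ and
$\xi=\chi_t-q\chi$. Then $\xi_t=-\chi-q\xi$ and $\xi_{tt}=Z\xi$, with
$\xi\to-1$ and $\xi_t\to0$ as $t\to-\infty$. Since $Z>0$, we have $\xi\le-1$
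everywhere. Thus $\chi$ does not decay exponentially, and $\chi/\varphi$ is
decreasing, so $\chi$ has at most one zero. By Sturm's theorem, $b$ is the only
level of order zero in $[\gamma,\infty)$. \eop

\subsection{Mode cutoff}

For $\lambda=\kappa^2$, variation of constants gives
\begin{equation}\label{volterra}
\chi_l=l!\,(2/\kappa)^lI_l(\kappa r)
-\int_0^r[I_l(\kappa r)K_l(\kappa s)-K_l(\kappa r)I_l(\kappa s)]\,
n\chi_l\,s\,ds .
\end{equation}
A small $\lambda>0$ is a level precisely when the coefficient of $I_l(\kappa r)$
vanishes at infinity. Recall that $K_l(x)+(-1)^l\ln(x/2)I_l(x)$ is $x^{-l}$
times an even entire function of exponential type. The condition is therefore
\begin{equation}\label{jost}
1-\frac{(\kappa/2)^l}{l!}\int_0^\infty K_l(\kappa s)\,n\chi_l\,s\,ds
\equiv A_l(b,\lambda)+B_l(b,\lambda)\,\lambda^l\ln\lambda=0 ,
\end{equation}
where $A_l$ and $B_l$ are analytic near $(0,1)\times\{0\}$, since $n$ decays
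exponentially.

At $\lambda=0$, the same formulas give, up to terms exponentially small at large
$r$,
\[
\chi_l\simeq A_lr^l+c_lB_lr^{-l}\quad(l\ge1),\qquad
\chi_0\simeq A_0-2B_0(\ln r+c_0),
\]
with constants $c_l$, where $c_lB_l=\la r^l,n\chi_l\ra/(2l)$ for $l\ge1$. Hence
\begin{equation}\label{AB}
(A_l,B_l)(b,0)\ne(0,0),\qquad\mbox{and}\qquad
A_l(b,0)\ne0\ \mbox{ if } l\ge2,\ b\notin\Omega_1 .
\end{equation}
Indeed, if the second statement failed, $\chi_l$ would be a square-integrable
zero mode of $H_l=H_1+(l^2-1)/r^2$, although $H_1\ge0$.

\begin{lemma}\label{cutoff}
Let $\lambda_j$ be a level of a fixed order $l$ at $b=b_j$, with
$(b_j,\lambda_j)\to(b_*,0)$ and $b_*\in(0,1)$. If $G$ is analytic near $(b_*,0)$
and vanishes at all the points $(b_j,\lambda_j)$, then $G\equiv0$.
\end{lemma}

\pf Suppose $G\not\equiv0$. After division by a power of $\lambda$, we may assume
$G(b,0)\not\equiv0$. By the Weierstrass preparation theorem and Puiseux's
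theorem, infinitely many of the points lie on one curve $\lambda=t^N$, $b=b(t)$,
$t>0$, with $b(t)$ holomorphic at $t=0$. On this curve, Eq.~(\ref{jost}) reads
$A(t)+NB(t)t^{Nl}\ln t=0$ along a sequence $t\to0$. The holomorphic functions
$A$ and $B$ are not both identically zero, by (\ref{AB}). So neither is, and
$\ln t$ agrees along the sequence with a function meromorphic at zero. This is
impossible. \eop

\section{Self-trapped vortex beams of arbitrary charge}

\subsection{Vortex-mode vector solitons}

Fix $b_0\in\Omega_m$. We write $U=\varepsilon\tilde U$ with
$\la\tilde U,\tilde U\ra=1$, so that the vortex power is $2\pi\varepsilon^2$.
Let $\hat H_l$ be $H_l$ with $n$ replaced by $f(U^2+V^2)$. The stationary
equations are
\[
(\hat H_0+b)V=0,\qquad(\hat H_m+\sigma)\tilde U=0 .
\]
At $(b,\varepsilon)=(b_0,0)$ they are solved by $V=Q$, $\sigma=\gamma_m$ and the
corresponding guided mode. The Jacobian in $(V,\tilde U,\sigma)$ is block
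triangular. It is invertible because $L_0$ is invertible and $\gamma_m$ is
simple.

We thus obtain a locally unique family $\Phi=(Ue^{im\phi},V)$, smooth in
$(b,\varepsilon)$ with values in $H^2$, with $\sigma(b,0)=\gamma_m(b)$. The
profiles are positive, since $-b$ and $-\sigma$ remain the lowest eigenvalues,
and $V,\tilde U$ decay exponentially, uniformly in the parameters. This is the
regime of a dominant guided mode; it corresponds to the vicinity of the
bifurcation point $O_2$ of Ref.~\cite{sk1}.

In the frame rotating with the phases (\ref{ansatz}), a small perturbation $w$
obeys
\begin{equation}\label{lin}
iw_z={\cal H}w\equiv[-\Delta_\perp+{\rm diag}(\sigma,b)-f(|\Phi|^2)]w
-2f'(|\Phi|^2)\,{\rm Re}(\bar\Phi\cdot w)\,\Phi .
\end{equation}
Let ${\cal O}$ be the orbit of $\Phi$ under the two phase shifts and the two
translations, and let ${\cal N}$ be its tangent space at $\Phi$. Norms and
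distances of two-dimensional fields are taken in $H^1(\mathbb R^2)$. No symmetry
is imposed on the perturbations.

\begin{theorem}\label{main}
For every $m\ge1$ there is a set $\Sigma_m\subset\Omega_m$ without accumulation
points in $\Omega_m$, with $\Sigma_1=\emptyset$, that has the following
property. If $b_0\in\Omega_m\setminus\Sigma_m$, then
$2\gamma_m(b_0)\ne\gamma_1(b_0)$, and for all $(b,\varepsilon)$ close enough to
$(b_0,0)$, $\varepsilon>0$, the following holds.

(a) If $2\gamma_m(b_0)>\gamma_1(b_0)$, the soliton is linearly stable: every
solution of Eq.~(\ref{lin}) satisfies
\[
{\rm dist}(w(z),{\cal N})\le C\|w(0)\|\qquad\mbox{for all }z,
\]
and no solution grows exponentially. Moreover, there are $c,C',\delta_0>0$,
depending on the soliton, such that a solution of Eq.~(\ref{nls}) with
$\|\psi(0)-\Phi\|\le\delta\le\delta_0$ satisfies
${\rm dist}(\psi(z),{\cal O})\le C'\delta$ for $|z|\le c/\delta$.

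(b) If $2\gamma_m(b_0)<\gamma_1(b_0)$, the soliton is linearly unstable:
Eq.~(\ref{lin}) has an oscillatory eigenmode of azimuthal index $m+1$ with the
growth rate $[\Gamma+o(1)]\varepsilon^4$ as $(b,\varepsilon)\to(b_0,0)$, where
$\Gamma>0$.
\end{theorem}

To return to Eq.~(\ref{orig}), fix $\sigma$. By {\em weak-vortex solitons} we
mean the members of these families that have $\sigma(b,\varepsilon)=\sigma$ and
are close enough to a point $(b_0,0)$ with $\gamma_m(b_0)=\sigma$.

\begin{corollary}\label{cor}
Weak-vortex solitons exist for all $m\ge1$ and $0<\sigma<1$. For $m=1$ they are
stable, in the sense of Theorem~\ref{main}(a), for every $\sigma$. For $m\ge2$
there are a number $\sigma_m>0$ and a set $S_m$ without accumulation points in
$(0,1)$ such that, for $\sigma\notin S_m$, they are

(i) stable if $\sigma\ge1/2$;

(ii) unstable if $\sigma<\sigma_m$ or $\sigma\le1/2-3m^{-1/3}$.

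\noindent In particular, outside the countable set $\bigcup_mS_m$, all charges
are stable if $\sigma\ge1/2$, and only finitely many are stable if $\sigma<1/2$.
\end{corollary}

\pf By Lemma~\ref{domains}, $\gamma_m$ vanishes for small $b$ and tends to $1$ as
$b\to1$. So $\gamma_m:\Omega_m\to(0,1)$ is proper, and $S_m=\gamma_m(\Sigma_m)$
has no accumulation points in $(0,1)$. The function $\gamma_m$ is analytic and
nonconstant on each component of $\Omega_m$. Hence $\gamma_m-\sigma$ has finitely
many zeros and changes sign at one of them. Near that zero, the equation
$\sigma(b,\varepsilon)=\sigma$ has a solution $b$ for every small $\varepsilon$.

If $m=1$ or $\sigma\ge1/2$, then $2\gamma_m=2\sigma>\gamma_1$. For (ii),
Lemma~\ref{domains} gives $\sigma_m\equiv\frac12\inf_{\Omega_m}\gamma_1>0$, and
also $\gamma_1\ge1-3(1-b)>1-6m^{-1/3}$ on $\Omega_m$. \eop

The rest of this section proves Theorem~\ref{main}. The set $\Sigma_m$ is the
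union of the exceptional sets in Lemmas~\ref{nonres} and~\ref{golden}.

\subsection{Mode resonances}

Equation (\ref{lin}) separates according to the azimuthal index $k\ge0$. For
$k\ge1$ we put
\[
w=\big(a_+e^{i(m+k)\phi}+\bar a_-e^{i(m-k)\phi},\
c_+e^{ik\phi}+\bar c_-e^{-ik\phi}\big),\qquad x=(a_+,a_-,c_+,c_-)^T .
\]
Then $i{\cal J}x_z={\cal M}_kx$, where ${\cal J}={\rm diag}(1,-1,1,-1)$,
$e=(U,U,V,V)^T$, and
\begin{equation}\label{Mk}
{\cal M}_k={\rm diag}(\hat H_{m+k}+\sigma,\ \hat H_{|m-k|}+\sigma,\
\hat H_k+b,\ \hat H_k+b)-f'(|\Phi|^2)\,ee^T .
\end{equation}
Eigenmodes $x\propto e^{-i\omega z}$ solve ${\cal M}_kx=\omega{\cal J}x$.

At $\varepsilon=0$ the components $a_\pm$ decouple. The remaining block is
${\cal L}_k=H_k+b-D\,{\bf 1}{\bf 1}^T$, where ${\bf 1}=(1,1)^T$; it is
equivalent to $L_k\oplus(H_k+b)$. With $\tau={\rm diag}(1,-1)$, introduce the
regularized Fredholm determinant
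\[
d_k(b,\omega)={\det}_2\big[1-(-\Delta_r+k^2/r^2+b-\omega\tau)^{-1}
(n+D\,{\bf 1}{\bf 1}^T)\big].
\]
It is analytic in $b$ and in $\omega\notin(-\infty,-b]\cup[b,\infty)$, and so is
$d_k\cdot({\cal L}_k-\omega\tau)^{-1}$. Its zeros are the eigenvalues of
$\tau{\cal L}_k$, counted with algebraic multiplicity. Since $d_k\to1$ as
$\omega\to i\infty$, we have $d_k(b,\cdot)\not\equiv0$.

By Lemma~\ref{ground}, $d_k(b,0)\ne0$ for $k\ge2$. For $k=1$ the zero at
$\omega=0$ is exactly double. Indeed, $(H_1+b)(rQ)=-2Q'$ gives a Jordan chain of
length two, and the chain ends because $\la Q',rQ\ra\ne0$.

\begin{lemma}\label{nonres}
Call $b\in\Omega_m$ resonant if $2\gamma_m=\gamma_1$, or if for some $k\ge1$ and
some level $\lambda\in[\gamma_m,b)$ of order $|m-k|$,
\[
\mbox{(R1)}\quad 2\gamma_m-\lambda\ \mbox{ is a level of order }m+k,
\qquad\mbox{or}\qquad
\mbox{(R2)}\quad d_k(b,\lambda-\gamma_m)=0 .
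\]
The resonant values do not accumulate in $\Omega_m$. For $m=1$ there are none.
\end{lemma}

\pf For $m=1$, Lemma~\ref{order} leaves only $\lambda=\gamma_1$ with $k=2$, and
then both (R1) and (R2) fail.

Let $m\ge2$, and suppose that resonant values accumulate in $\Omega_m$. Since
$k\le2m$, we may pass to a subsequence on which the relation, the index $k$ and
the labels of the levels are fixed. If all the levels involved are positive at
the limit point, the relation is an identity near it. We then continue it toward
smaller $b$, up to the first point $b_*$ at which one of these levels vanishes.
By Lemma~\ref{domains}(ii), $b_*>0$. If one of them already vanishes at the limit
point, we call that point $b_*$.

The relation $2\gamma_m=\gamma_1$ fails at $b_*$, since $\gamma_1(b_*)>0$ by
Lemma~\ref{domains}(iii), and so $\gamma_m(b_*)=0$.

In case (R1), let $\lambda'=2\gamma_m-\lambda$ be the level of order $m+k$. Then
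$\lambda'<\gamma_m<\lambda$, and $\gamma_m(b_*)>0$ by Lemma~\ref{domains}(iii).
So only $\lambda'$ vanishes at $b_*$. The function
$G(b,\xi)=\xi+\lambda(b)-2\gamma_m(b)$ contradicts Lemma~\ref{cutoff}.

In case (R2), suppose first that exactly one of $\lambda,\gamma_m$ vanishes at
$b_*$. Apply Lemma~\ref{cutoff} to $G(b,\xi)=d_k(b,\xi-\gamma_m(b))$ or to
$G(b,\xi)=d_k(b,\lambda(b)-\xi)$. It gives $d_k(b_*,\cdot)\equiv0$, which is
false.

Suppose that both vanish. By the behavior of $d_k$ at $\omega=0$, we must have
$k=1$ and $\lambda\equiv\gamma_m$ near $b_*$. Then Eq.~(\ref{jost}) holds on the
same curve for $l=m$ and $l=m-1$, so $A_mB_{m-1}-\lambda A_{m-1}B_m$ vanishes on
this curve. By Lemma~\ref{cutoff} it vanishes identically, and
$A_m(b,0)B_{m-1}(b,0)\equiv0$. Equation (\ref{jost}) gives $A_{m-1}(b_*,0)=0$, so
$B_{m-1}(b_*,0)\ne0$. Hence $A_m(b,0)=0$ for all $b\in(0,1)$. For small $b$ this
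contradicts (\ref{AB}). \eop

\subsection{Vortex stabilization}

We now prove part (a). Let $b_0$ be nonresonant, with $2\gamma_m>\gamma_1$. The
conserved quadratic form of ${\cal H}$ is indefinite. We make it positive by
adding finitely many other conserved quantities.

{\em Conserved amplitudes.} Let $k\ge1$. At $(b_0,0)$, each level
$\lambda\ge\gamma_m$ of order $|m-k|$, with normalized mode $\varphi_\lambda$,
gives an eigenvector $(0,\varphi_\lambda,0,0)^T$ with the frequency
$\omega_\lambda=\lambda-\gamma_m$. We claim that it continues to an eigenvector
$x_\lambda$ with a {\em real} frequency for nearby $(b,\varepsilon)$.

If $\lambda=b_0$, then $k=m$, and the continuation is exact:
\[
x_\lambda=(0,V,-U,0)^T/\la V,V\ra^{1/2},\qquad\omega_\lambda=b-\sigma .
\]
This is the mode generated by rotations of $(u,v)$, found for $m=1$ in
Ref.~\cite{yp}.

If $\lambda<b_0$, Lemma~\ref{order} gives
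$0\le\omega_\lambda\le\gamma_1-\gamma_m<\gamma_m$. So $\omega_\lambda$ lies in
the gap $(-\gamma_m,\gamma_m)$ of the essential spectrum of
${\cal J}{\cal M}_k$. It is algebraically simple, because (R1) and (R2) fail.
The operator has real coefficients, so its nonreal eigenvalues come in conjugate
pairs. A simple isolated eigenvalue therefore stays real, which proves the claim.

The functional $\ell_\lambda(x)=\la x_\lambda,{\cal J}x\ra$ satisfies
$i\,d\ell_\lambda/dz=\omega_\lambda\ell_\lambda$. Thus the form
\[
{\cal E}_k(x)=\la x,{\cal M}_kx\ra+2\sum_\lambda|\ell_\lambda(x)|^2
\]
is conserved.

{\em Indices $k\ge2$.} At $(b_0,0)$, the added terms replace each nonpositive
eigenvalue $\gamma_m-\lambda$ of the $a_-$ block by $\gamma_m-\lambda+2>0$. The
other blocks are positive. So ${\cal E}_k$ is coercive, and it remains so for
nearby parameters. This is uniform in $k$. Indeed, for $k>2m$ the sum is empty
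and ${\cal M}_k\ge{\cal M}_{2m+1}$.

{\em Index $k=1$.} At $(b_0,0)$, the form is coercive on the orthogonal
complement of $(0,0,Q',Q')^T$. For nearby parameters it is therefore coercive on
the complement of the translation mode
\[
x_{\rm tr}=(U'-mU/r,\ U'+mU/r,\ V',\ V')^T,\qquad{\cal M}_1x_{\rm tr}=0 .
\]
Here every $\omega_\lambda$ is nonzero, because (R2) fails and $d_1(b,0)=0$. Since
$\omega_\lambda\ell_\lambda(x_{\rm tr})=\la x_\lambda,{\cal M}_1x_{\rm tr}\ra=0$,
all the $\ell_\lambda$ vanish on $x_{\rm tr}$.

{\em Index $k=0$.} Write $w=((a_1+ia_2)e^{im\phi},c_1+ic_2)$ with real radial
functions. On $(a_2,c_2)$, the operator ${\cal H}$ acts as
$(\hat H_m+\sigma)\oplus(\hat H_0+b)$. It is coercive modulo the two phase modes.
On $(a_1,c_1)$, it tends to $(H_m+\gamma_m)\oplus L_0$. The linearized powers
$\la\tilde U,a_1\ra$ and $\la V,c_1\ra$ are conserved, and we add a large multiple
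$C_0$ of their squares. The result is coercive. Indeed, by Lemma~\ref{ground},
$L_0$ has one negative eigenvalue and $\la Q,L_0^{-1}Q\ra=-P'(b)/4\pi<0$, so
$L_0+C_0|Q\ra\la Q|>0$ for large $C_0$.

{\em Linear stability.} Summing over $k$, we obtain a conserved form
\begin{equation}\label{E}
{\cal E}(w)={\rm Re}\int_{\mathbb R^2}\bar w\cdot{\cal H}w
+\sum_jC_j|\ell_j(w)|^2 .
\end{equation}
The sum is finite. Each $\ell_j$ is a pairing with $H^2$ functions, vanishes on
${\cal N}$, and rotates with a real frequency $\omega_j$. The potentials are
bounded, so coercivity in $L^2$ implies coercivity in $H^1$. Thus ${\cal E}(w)$
is bounded above and below by positive multiples of ${\rm dist}(w,{\cal N})^2$.
This proves the linear bound. Since ${\cal H}{\cal N}=0$, the component of $w$ in
${\cal N}$ has a bounded derivative and grows at most linearly.

{\em Nonlinear propagation.} Equation (\ref{nls}) is globally well posed in $H^1$
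and conserves
\[
S(\psi)=\int_{\mathbb R^2}\big[|\nabla\psi|^2+\sigma|u|^2+b|v|^2-F(|\psi|^2)\big].
\]
We use the standard modulation decomposition~\cite{weinstein}. While $\psi$ is
close to ${\cal O}$, it is a shifted and phase-rotated copy of $\Phi+w$, with $w$
orthogonal to ${\cal N}$ in $L^2$. The velocity of the shift and the corrections
to the two propagation constants are $O(\|w\|)$.

The map $\psi\mapsto f(|\psi|^2)\psi$ has bounded second derivatives. Hence
$w_z+i{\cal H}w$ is an element of ${\cal N}$ plus a term of size $O(\|w\|^2)$ in
$L^2$. It follows that $d\ell_j/dz=-i\omega_j\ell_j+O(\|w\|^2)$, and so
$d|\ell_j|^2/dz=O(\|w\|^3)$. The first term of (\ref{E}) equals
$S(\psi)-S(\Phi)+O(\|w\|^3)$. Therefore, for $z\ge0$,
\[
\|w(z)\|^2\le C\Big(\delta^2+\|w(z)\|^3+\int_0^z\|w\|^3dz'\Big).
\]
A continuity argument gives $\|w(z)\|\le C'\delta$ for $z\le c/\delta$. Negative
$z$ is treated in the same way. This proves part (a).

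\subsection{Vortex instability}

Let $m\ge2$, $k=m+1$ and $\nu=2m+1$. At $\varepsilon=0$, the dipole mode in the
component $a_-$ has the frequency $\gamma_1-\gamma_m$. If $2\gamma_m<\gamma_1$,
this frequency lies in the continuous spectrum of the component $a_+$, which has
the order $\nu$. We first show that the two are coupled.

In the next two formulas $f'=f'(Q^2)$. For $b\in\Omega_1$ and
$\omega=\gamma_1-\lambda$ with $d_k(b,\omega)\ne0$, define
\begin{equation}\label{X}
{\cal X}=f'+f'Q\,{\bf 1}^T({\cal L}_k-\omega\tau)^{-1}{\bf 1}\,Qf',
\end{equation}
\begin{equation}\label{Lambda}
\Lambda(b,\lambda)=\int_0^\infty\chi_\nu\chi_m\,{\cal X}(\chi_m\chi_1)\,r\,dr .
\end{equation}
Here $\chi_\nu$, $\chi_m$ and $\chi_1$ are taken at the spectral parameters
$2\lambda-\gamma_1$, $\lambda$ and $\gamma_1$, respectively. The physical
coupling is $\Lambda(b,\gamma_m(b))$.

\begin{lemma}\label{golden}
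The values of $b$ at which $d_k(b,\gamma_1-\gamma_m)\ne0$ and
$\Lambda(b,\gamma_m(b))=0$ do not accumulate in $\Omega_m$.
\end{lemma}

\pf Put $G(b,\lambda)=d_k(b,\gamma_1-\lambda)\Lambda(b,\lambda)$. This function is
analytic near $\Omega_1\times\{0\}$, since there $\chi_1$ decays exponentially
while $\chi_m$ and $\chi_\nu$ grow at arbitrarily small rates. Also,
$G(b,\gamma_m(b))$ is analytic on $\Omega_m$, since there $\chi_m$ decays at the
rate $\sqrt{\gamma_m}$ and $2\gamma_m-\gamma_1<\gamma_m$.

If the lemma fails, then $G(b,\gamma_m(b))\equiv0$ on a component of $\Omega_m$.
The left endpoint $b_*$ of this component lies in $\Omega_1$. By
Lemma~\ref{cutoff}, $G\equiv0$ near $(b_*,0)$. Hence $G(b,0)\equiv0$ on a whole
component of $\Omega_1$. Let $b_1>0$ be its left endpoint. As $b\downarrow b_1$,
we have $\kappa\equiv\sqrt{\gamma_1}\to0$. Since $d_k(b_1,0)\ne0$, it follows
that $\Lambda(b,0)=0$ near $b_1$. We show that in fact $\Lambda(b,0)$ diverges.

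The second term of (\ref{X}) makes a bounded contribution, because of the factors
$Q$. In the first term we put $r=t/\kappa$. For fixed $t>0$ we have $f'\to1$ and
\begin{equation}\label{limits}
\kappa^m\chi_m\to A_mt^m,\qquad
\kappa^\nu\chi_\nu\to2^\nu\nu!\,A_\nu J_\nu(t),\qquad
\kappa^{-1}\chi_1\to c_1B_1K_1(t),
\end{equation}
with the coefficients taken at $(b_1,0)$. The three left sides are bounded by
$Ct^m$, $Ct^\nu$ and $Ce^{-t/2}/t$, respectively. We verify these statements in
turn.

For $\chi_m$ they follow from the asymptotics at $\lambda=0$ in Sec.~III\,C.

For $\chi_\nu$ the spectral parameter is $-\kappa^2$. The free term in
(\ref{volterra}) becomes $\nu!(2/\kappa)^\nu J_\nu(\kappa r)$, and the kernel
becomes
$\frac\pi2[Y_\nu(\kappa r)J_\nu(\kappa s)-J_\nu(\kappa r)Y_\nu(\kappa s)]$. The
kernel is bounded by $C(r/s)^\nu$ for $s\le r$, so Gronwall's inequality gives
$|\chi_\nu|\le Cr^\nu$. The kernel times $\kappa^\nu$ tends to
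$2^\nu\nu!J_\nu(t)s^{-\nu}/(2\nu)$. The limit follows, because
$A_\nu(b,0)=1-\la r^{-\nu},n\chi_\nu\ra/(2\nu)$.

The bound state $\chi_1$ satisfies
$\chi_1(r)=\int_0^\infty I_1(\kappa r_<)K_1(\kappa r_>)\,n\chi_1\,s\,ds$, where
$r_<$ and $r_>$ are the smaller and the larger of $r,s$. By monotonicity, the
kernel is at most $I_1(\kappa s)K_1(\kappa r)\le C(s/r)e^{\kappa s-\kappa r/2}$.
This gives both the bound and the limit.

By (\ref{AB}), $A_m$ and $A_\nu$ are nonzero. So is $B_1$, because
$A_1(b_1,0)=0$. By dominated convergence, $\kappa^{4m+2}\Lambda(b,0)$ tends to a
nonzero multiple of the tabulated integral~\cite{gr}
\[
\int_0^\infty t^{2m+1}J_{2m+1}(t)K_1(t)\,dt=\frac{(2m)!}{2}\ne0 .
\]
This contradicts $\Lambda(b,0)=0$. \eop

We now prove part (b). Let $b_0\notin\Sigma_m$ and
$\omega_0=\gamma_1-\gamma_m>\gamma_m$. Write
${\cal M}_k-\omega{\cal J}={\cal D}(\omega)-f'ee^T$, where ${\cal D}$ is diagonal
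and now $f'=f'(|\Phi|^2)$. The function $f'$ is bounded above and away from zero.
For ${\rm Im}\,\omega>0$ the operator ${\cal D}$ is invertible. Any $\rho\ne0$ in
the kernel of $1/f'-e^T{\cal D}^{-1}e$ then gives a square-integrable eigenvector
$x={\cal D}^{-1}e\rho$.

Let $\hat\gamma_1$ and $\hat\varphi_1$ be the largest level of $\hat H_1$ and its
normalized mode. Put $\hat\omega=\hat\gamma_1-\sigma$ and
$g=\tilde U\hat\varphi_1$. Separating the pole of
$(\hat H_1+\sigma+\omega)^{-1}$, we write
\[
\frac1{f'}-e^T{\cal D}^{-1}e={\cal T}(\omega)
-\frac{\varepsilon^2|g\ra\la g|}{\omega-\hat\omega},\qquad
{\cal T}(\omega)={\cal T}_0(\omega)
-\varepsilon^2\,\tilde U(\hat H_\nu+\sigma-\omega)^{-1}\tilde U .
\]
The operator ${\cal T}_0$ is holomorphic near $\omega_0$, because
$b_0-\omega_0>\gamma_m>\gamma_k$. It is self-adjoint for real $\omega$.

The last resolvent is taken near the positive energy $\omega_0-\gamma_m$. Its
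kernel is the product of the regular and outgoing solutions divided by their
Wronskian, which does not vanish at positive energies~\cite{newton}. The
potential and $\tilde U$ decay exponentially. Therefore
$\tilde U(\hat H_\nu+\sigma-\omega)^{-1}\tilde U$ continues holomorphically from
${\rm Im}\,\omega>0$ to a fixed disc around $\omega_0$, and it depends
continuously on $(b,\varepsilon)$. For real $\omega$, its imaginary part is
$c\,|\tilde U\hat\chi_\nu\ra\la\tilde U\hat\chi_\nu|$, where $\hat\chi_\nu$ is
the regular solution and $c>0$ is continuous in the parameters.

At $(b,\varepsilon,\omega)=(b_0,0,\omega_0)$,
\[
{\cal T}=1/f'-Q\big[(H_k+b_0-\omega_0)^{-1}+(H_k+b_0+\omega_0)^{-1}\big]Q .
\]
Since (R2) fails, the operator ${\cal X}$ in (\ref{X}) exists, and the resolvent
identity shows that it is the inverse of ${\cal T}$. So
$h(\omega)=\la g,{\cal T}(\omega)^{-1}g\ra$ is holomorphic and uniformly bounded
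on a smaller disc. By Rouch\'e's theorem, the equation
\begin{equation}\label{disp}
\omega-\hat\omega=\varepsilon^2h(\omega)
\end{equation}
has a root $\omega=\hat\omega+O(\varepsilon^2)$. For real $\omega$ tending to
$\omega_0$,
\[
{\rm Im}\,h(\omega)=\varepsilon^2c\,
\big|\la\tilde U\hat\chi_\nu,{\cal T}^{-1}g\ra\big|^2
=\varepsilon^2[\Gamma+o(1)] .
\]
Here $\Gamma$ is a positive multiple of $\Lambda(b_0,\gamma_m(b_0))^2$, so
$\Gamma>0$. Taking the imaginary part of (\ref{disp}), we find
\[
{\rm Im}\,\omega=\varepsilon^2\,{\rm Im}\,h({\rm Re}\,\omega)
+O(\varepsilon^2|{\rm Im}\,\omega|),\qquad\mbox{hence}\qquad
{\rm Im}\,\omega=[\Gamma+o(1)]\varepsilon^4>0 .
\]
The root lies in the upper half-plane, so $\rho={\cal T}^{-1}g$ gives a
square-integrable growing eigenmode. This completes the proof of
Theorem~\ref{main}.

\section{Conclusions}

We have shown that the stabilization of a ring vortex by a strong fundamental
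mode extends to every topological charge, in a homogeneous medium with a local,
purely focusing response. Outside a discrete set of parameters, linear stability
is equivalent to the inequality $2\gamma_m>\gamma_1$ between two propagation
constants of a linear waveguide. The inequality holds for all charges when
$\sigma\ge1/2$, and it fails for all large charges when $\sigma<1/2$. When it
fails, the vortex feeds the dipole mode and outgoing radiation, at a rate
proportional to the square of its power.

The results concern equal self- and cross-phase modulation and a sufficiently weak
vortex component, and we give no explicit bound on its admissible power. For
$m=1$, the computations of Ref.~\cite{yp} show that instability returns when this
component is strong. We have not decided stability at the exceptional parameter
values, or the nonlinear behavior beyond distances of order $1/\delta$.

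\end{document}
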